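\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FOp}{\mathrm{FO}^{+}}
\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\nz}{\operatorname{nz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
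\newcommand{\one}{\mathbf{1}}

\title{A Logical Characterisation of the\\ Bounded-Degree Polynomial Calculus over the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the expressive power of the bounded-degree polynomial calculus over the rationals when the size of coefficients is unrestricted. For every degree $k\ge2$, it captures precisely \emph{fixed-point logic with counting} ($\FPC$) extended by a \emph{zero test for arithmetic circuits}. This solves a problem of Gr\"adel, Grohe, Pago and Pakusa. In particular, the calculus has the same power as $\FPC$ if, and only if, polynomial identity testing is in deterministic polynomial time.

The difficulty is already present for propositional formulas. For every $k\ge3$, degree-$k$ refutability of 3-CNFs is complete for polynomial time with an identity-testing oracle. We also construct 6-CNFs that have refutations of degree six, but all of whose refutations need exponentially many bits. This answers the polynomial calculus case of a question of Hakoniemi. Finally, we show that on the graph isomorphism equations degree $k$ is simulated by counting logic with $3k-2$ variables, and that this number is optimal for every $k\geq 2$.
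\end{abstract}

\section{Introduction}

The usual way to turn the polynomial calculus (PC) into an algorithm is to bound the degree of its proofs. Clegg, Edmonds and Impagliazzo \cite{CEI} showed that a refutation of degree $k$, if there is one, can be found with $n^{O(k)}$ field operations. Over a finite field this is a polynomial-time algorithm. Over $\Q$ it is not: Hakoniemi \cite{Hak} found systems that are refutable in degree two, but only with exponentially many bits. It has remained open how hard it is to decide whether a degree-$k$ refutation over $\Q$ \emph{exists}, and which problems one can solve by asking this question.

Gr\"adel, Grohe, Pago and Pakusa \cite{GGPP} made the second question precise. They measure the degree-$k$ calculus $\PC_k$ over $\Q$ by the logic $\FOp(\PC_k)$, which adds to first-order logic with a number sort a quantifier for degree-$k$ refutability. Their main theorem on the polynomial calculus identifies two restrictions of $\PC_k$, the monomial calculus and a variant with short coefficients, with fixed-point logic with counting ($\FPC$). For $\PC_k$ itself it gives only the bounds
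\[
 \FPC\ \le\ \FOp(\PC_k)\ <\ \mathrm{C}^{\omega}_{\infty\omega},
\]
where the logic on the right is infinitary counting logic. They ask for an exact characterisation, and they suspect that the first inclusion is strict.

An example indicates what $\FPC$ may be missing. From $y_0=2$ and $y_{i+1}=y_i^2$ one derives $y_n=2^{2^n}$ in degree two. In the same way, the calculus evaluates any arithmetic circuit, and so it can test whether the output is zero. We call this problem $\Zero$. It is polynomial-time equivalent to polynomial identity testing over the integers \cite{ABKM}.

In Section~\ref{sec:logic} we show that this test accounts for the whole difference. Our main result (Theorem~\ref{thm:main}) is that, on all finite structures and for every $k\ge2$,
\[
 \FOp(\PC_k)=\FPC(\Zero).
\]
One application of the $\PC_k$-quantifier suffices. It follows that $\FOp(\PC_k)=\FPC$ if, and only if, identity testing is in $\Pt$. We do not decide this last statement. The equivalence does show that the separation suspected in \cite{GGPP} would imply $\Pt\neq\mathrm{NP}$, and that it is false under the standard hypothesis of derandomisation.

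In Section~\ref{sec:cnf} we turn to CNF-formulas. Hakoniemi's equations do not come from a CNF, and he asked whether large coefficients can be necessary for CNFs as well (see also \cite{BMV}). We show that degree-$k$ refutability of 3-CNFs is complete for $\Pt^{\Zero}$ for every $k\ge3$ (Theorem~\ref{thm:cnf}). The same construction yields, unconditionally, CNFs of size $n$ with refutations of constant degree for which every refutation, of any degree, has $2^{n^{\Omega(1)}}$ bits (Theorem~\ref{thm:bits}).

In Section~\ref{sec:gi} we sharpen the main application of the infinitary upper bound. Berkholz and Grohe \cite{BG} asked for a function $f$ such that graphs distinguished by $\PC_k$ are distinguished by counting logic with $f(k)$ variables. A linear function is obtained in \cite{GGPP}. We prove that the least such function is $f(k)=3k-2$ (Theorem~\ref{thm:gi}).

\subsection*{Related work}

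Our proof search follows \cite{CEI}, and we take from \cite{GGPP} the idea of representing a subspace as the image of a matrix $AA^T$. Simulating a non-Boolean value by a sum of Boolean variables is due to Raghavendra and Weitz \cite{RW} and is also the basis of \cite{Hak}; it rests on the knapsack lower bound of \cite{IPS}. Our arithmetic terms resemble the functional fixed-point logics of \cite{GM,GSSV}. Bortolotti, Mastrolilli and Vargas \cite{BMV,BM} study classes of constraints for which low-degree proofs over $\Q$ can be found efficiently. Identity testing has been linked to homomorphism indistinguishability by \v{C}ern\'y and Seppelt \cite{CS}.

Section~\ref{sec:cnf} uses the bijection principle modulo $p$, which Beame and Riis \cite{BR} studied for the Nullstellensatz system. The idea that symmetric linear systems depend only on the residue of the domain size goes back to Ajtai \cite{Ajt} and Kraj\'i\v{c}ek \cite{Kra}. We also use relativisation to a subset, as in \cite{ALN}, and the XOR-substitution argument of Alekhnovich and Razborov (see \cite{Ben}).

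For graph isomorphism, Atserias and Fijalkow \cite{AF} simulate sums-of-squares proofs in counting logic, and Roberson and Seppelt \cite{RS} determine the optimal number of variables for this simulation. Together with Berkholz's simulation of PC by sums of squares \cite{Ber}, their result gives $f(k)\le3k$. This is the best earlier bound known to us. Our calculus of matrices is modelled on \cite{MR,GRS,RS}.

\section{Preliminaries}

\subsection{Logics and Interpretations}

We use the conventions of \cite[Section~2]{GGPP}; see also \cite{Otto}. All structures are finite. The logic $\FPC$ has inflationary fixed points, counting terms, and number variables of polynomially bounded range. Its fragment without fixed points is $\FOp$. Interpretations may use number variables and congruences.

For an isomorphism-closed class $\cK$, the logics $\FOp(\cK)$ and $\FPC(\cK)$ have additional formulas $\mathcal Q_\cK\,\cI$. Such a formula states that the interpretation $\cI$ defines a structure and that this structure is in $\cK$. In $\FPC(\cK)$ the new quantifier may occur inside fixed points, and the logic is closed under interpretations. We compare logics by the classes that their sentences define. We write $G\equiv^rH$ if $G$ and $H$ satisfy the same sentences of counting logic with $r$ variables.

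\subsection{The Polynomial Calculus}

A \emph{derivation} from a system $\cP$ of polynomials starts from $\cP$ and the Boolean axioms $x^2-x$. Its steps are linear combinations and multiplications by a variable. Its \emph{degree} is the largest degree of a line, and it is a \emph{refutation} if it ends in $1$. A clause is represented by the multilinear indicator polynomial of its falsifying assignment. The field is $\Q$ unless stated otherwise.

As usual, we may compute modulo the Boolean axioms. Let $R_j$ be the space of multilinear polynomials of degree at most $j$. For $k\ge2$, call a subspace $U\subseteq R_k$ \emph{closed} if $xf\in U$ for all $f\in U\cap R_{k-1}$ and all variables $x$. A system $\cP$ of multilinear polynomials has a degree-$k$ refutation if, and only if, $1$ lies in the least closed subspace containing $\cP\cap R_k$.

We encode systems as structures as in \cite{GGPP}, with elements for polynomials, monomials and variables, and with coefficients written as fractions of binary numbers. The class of systems with a degree-$k$ refutation over $\Q$ is denoted by $\PC_k$.

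We use two general facts. The first is the \emph{substitution principle} of \cite{BGIP}. Let $\sigma$ map the variables of $\cP$ to polynomials of degree at most $e$. Suppose that the images of all axioms of $\cP$, including the Boolean ones, are derivable from $\cS$ in degree $ek$. Then applying $\sigma$ to each line turns a degree-$k$ refutation of $\cP$ into a degree-$ek$ refutation of $\cS$. The second fact is the following.

\begin{lem}\label{lem:union}
Over any field, let $\cP_1,\dots,\cP_m$ be systems in pairwise disjoint sets of variables. If none of them has a degree-$k$ refutation, then neither has their union.
\end{lem}

\begin{proof}
Let $U_i$ be a closed subspace for the variables of $\cP_i$ that contains $\cP_i\cap R_k$ but not $1$. Working upwards in the degree, choose a basis of the multilinear polynomials of degree at most $k$ in these variables that contains $1$, a basis of each degree-bounded subspace, and a basis of $U_i$. For $j\le k$, the products $b_1\cdots b_m$ of basis elements with $\sum_i\deg b_i\le j$ form a basis of $R_j$.

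Let $U$ be spanned by those products of total degree at most $k$ in which $b_i\in U_i$ for some $i$. It contains all axioms of degree at most $k$, and it does not contain $1$. The space $U\cap R_{k-1}$ is spanned by such products of total degree less than $k$. Multiplying one of them by a variable $x$ of $\cP_i$ replaces $b_i$ by $xb_i$. This is a combination of basis elements of degree at most $\deg b_i+1$, all of which lie in $U_i$ if $b_i$ does. Hence $U$ is closed.
\end{proof}

\subsection{Arithmetic Circuits and Networks}

Put $a^\dagger=1/a$ for $a\ne0$ and $0^\dagger=0$. A \emph{network} is a finite directed acyclic graph of gates with one output gate. A gate is a constant $1$ or $-1$, the sum of a possibly empty set of gates, the product of a left and a right gate, or the inverse $a^\dagger$ of a gate with value $a$. A \emph{circuit} is a network without inverse gates. We view networks as unordered relational structures. Let $\Zero$ be the class of circuits with output $0$, and let $\Net$ be the class of networks with non-zero output.

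The problem $\Zero$ is also known as EquSLP. It lies in coRP \cite{Sch}, and it is polynomial-time equivalent to testing whether an arithmetic circuit with variables computes the zero polynomial over $\mathbb Z$ \cite{ABKM}.

On ordered structures, $\FPC(\Zero)$ captures $\Pt^{\Zero}$. Indeed, formulas can be evaluated in $\Pt^{\Zero}$, and the proof of the Immerman--Vardi Theorem relativises: at each step of the simulated machine, the circuit on the query tape is given by an interpretation, and $\mathcal Q_\Zero$ supplies the answer.

\section{The Polynomial Calculus and Fixed-Point Logic with Identity Tests}\label{sec:logic}

The goal of this section is the following characterisation.

\begin{thm}\label{thm:main}
For every $k\ge2$,
\[
 \FOp(\PC_k)=\FPC(\PC_k)=\FPC(\Zero).
\]
Every sentence of these logics is equivalent to a sentence $\mathcal Q_{\PC_k}\,\cI$ with an $\FOp$-interpretation $\cI$. On ordered structures the logics capture $\Pt^{\Zero}$.
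\end{thm}

Both inclusions pass through networks. We first introduce a term language that describes them. We then express proof search in this language, and finally we simulate networks in the polynomial calculus.

\subsection{Arithmetic Terms}

\emph{Arithmetic terms} take rational values. The atomic terms are $-1$, the truth value $[\varphi]\in\{0,1\}$ of an $\FOp$-formula, and $F(\bar x)$ for an \emph{array variable} $F$. Terms are closed under $s+t$, $s\cdot t$, $t^\dagger$, sums $\sum_xt$ over a variable of either sort, and iteration. An iteration is given by terms $s(\bar x)$ and $t(F,\bar x)$, a number variable $\mu$, and arguments $\bar y$. Its value is $F_\mu(\bar y)$, where
\[
 F_0(\bar x)=s(\bar x),\qquad F_{i+1}(\bar x)=t(F_i,\bar x).
\]
Several arrays, including a loop counter, can be updated simultaneously by giving $F$ an extra numeric argument. The term $\nz(t)=t\cdot t^\dagger$ has value $1$ if $t\neq0$ and value $0$ otherwise.

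\begin{lem}\label{lem:unroll}
For every closed arithmetic term there is an $\FOp$-interpretation that maps each structure to a network whose output is the value of the term.
\end{lem}

\begin{proof}
Rename bound variables apart. Create a gate for every occurrence of a subterm and every assignment to the variables in its scope. Here the scope also includes a stage number for each iteration whose step term $t$ contains the occurrence. Gates are thus named by tuples of fixed length.

The gate of $[\varphi]$ is the constant $1$ or the empty sum, according to whether $\varphi$ holds. Gates for $-1$, $+$, $\cdot$, $\dagger$ and $\sum$ are wired in the obvious way. At stage $i$ of the iteration binding $F$, the gate of $F(\bar z)$ copies the gate of $s$ if $i=0$, and the gate of $t$ at stage $i-1$ otherwise. In the copied gate, $\bar x$ has the current value of $\bar z$, and variables bound outside the iteration keep their values. The iteration term itself is wired in the same way with $i=\mu$. This wiring is $\FOp$-definable. It follows the recursive definition of the semantics, so it is acyclic and gives the correct values.
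\end{proof}

\begin{lem}\label{lem:net}
The class $\Net$ is definable in $\FPC(\Zero)$. If $\Zero\in\Pt$, it is definable in $\FPC$.
\end{lem}

\begin{proof}
Being a network is $\FPC$-definable. Apply colour refinement, starting from the gate types and the output mark. It yields a partition of the gates such that any two gates in a class have equally many predecessors of each kind in each class. The partition, a linear order on its classes, and these numbers are $\FPC$-definable \cite{Otto}. They form an ordered structure on the number sort.

Start with the value $0$ at all gates and repeatedly update all gates in parallel. After as many rounds as there are gates, all values are correct. By induction, the values are constant on each class in every round. So the computation can be carried out on the ordered quotient, with polynomially many operations $+,\cdot,\dagger$. Represent each number by two gates of a growing circuit, one for a numerator and one for a non-zero denominator. An operation $\dagger$ then needs one query to $\Zero$, and so does the final test. Hence the answer is a $\Pt^{\Zero}$-property of the ordered quotient. Both claims follow from the Immerman--Vardi Theorem and its relativisation.
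\end{proof}

\subsection{Defining Refutability with Identity Tests}

\begin{lem}\label{lem:search}
For every $k\ge2$ there is a closed arithmetic term that is non-zero precisely on the structures in $\PC_k$.
\end{lem}

\begin{proof}
Let $M$ be the set of multilinear monomials of degree at most $k$. We name them by $k$-tuples. A sum over $M$ is a sum over tuples, each weighted by the inverse of the number of names of its monomial. Thus products, transposes and traces of $M\times M$-matrices are given by terms. So are the input coefficients, by iterating over their binary digits.

For a positive semidefinite $M\times M$-matrix $A$, let $\Pi(A)$ be the orthogonal projection onto $\ker A$. We compute it by the Faddeev--LeVerrier recurrence (cf.\ \cite{Csa}):
\[
 e_0=1,\quad B_0=I,\qquad e_j=\tfrac1j\tr(AB_{j-1}),\quad B_j=e_jI-AB_{j-1}.
\]
By Newton's identities, $e_j$ is the $j$-th elementary symmetric function of the eigenvalues of $A$, and $B_j=\sum_{i\le j}(-1)^ie_{j-i}A^i$. Let $\lambda_1,\dots,\lambda_r>0$ be the non-zero eigenvalues, with multiplicity. Then $e_j>0$ for $j\le r$ and $e_j=0$ for $j>r$. Moreover $B_r=\prod_i(\lambda_iI-A)=e_r\Pi(A)$. Therefore
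\[
 \Pi(A)=\sum_{j=0}^{|M|}e_j^\dagger\,\bigl(1-\nz(e_{j+1})\bigr)\,B_j ,
\]
and this is an arithmetic term.

View polynomials as vectors in $\Q^M$, and let $A_0=\sum_{f\in\cP\cap R_k}ff^T$. Let $D$ be the diagonal $0/1$-matrix that selects the monomials of degree $k$. Let $L_x$ multiply monomials of degree less than $k$ by $x$ and send the others to $0$. Define
\[
 Q_0=\Pi(A_0),\qquad Q_{i+1}=\Pi\Bigl(A_0+\sum_xL_x\,\Pi(Q_i+D)\,L_x^T\Bigr).
\]
Let $U_0$ be the span of $\cP\cap R_k$, and put $U_{i+1}=U_0+\sum_xx\cdot(U_i\cap R_{k-1})$. We claim that $Q_i$ is the projection onto $U_i^\perp$. For a sum of positive semidefinite matrices, the kernel is the intersection of the kernels and the image is the sum of the images. This gives the claim for $i=0$. If it holds for $i$, then $\Pi(Q_i+D)$ projects onto $U_i\cap R_{k-1}$. So the matrix inside the outer $\Pi$ has image $U_{i+1}$, which proves the claim for $i+1$.

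The spaces $U_i$ increase, so $U_{|M|}$ is the least closed subspace containing $\cP\cap R_k$. It contains $1$ if, and only if, the diagonal entry $c$ of $Q_{|M|}$ at the monomial $1$ vanishes. The required term is $1-\nz(c)$, multiplied by the truth value of the first-order sentence that describes valid encodings.
\end{proof}

\subsection{The Polynomial Calculus Captures $\FPC(\Zero)$}

\begin{lem}\label{lem:terms}
The truth value of every $\FPC(\Zero)$-formula is given by an arithmetic term.
\end{lem}

\begin{proof}
We translate formulas and numeric terms by simultaneous induction, treating relation variables as arrays with values $0$ and $1$. Negation, conjunction and existential quantification become $1-t$, $s\cdot t$ and $\nz(\sum_xt)$. A number variable $\mu$ becomes $\sum_\nu[\nu<\mu]$, and a counting term becomes a sum. Equality of numeric terms becomes $1-\nz(s-t)$, and numeric terms in argument positions are removed by quantification. An inflationary fixed point becomes an iteration with as many stages as there are tuples in its range.

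Now consider $\mathcal Q_\Zero\,\cI$. That $\cI$ defines a circuit is an $\FPC$-condition on the relations defined by the formulas of $\cI$. So it has a term $c$ by the previous cases. Let $\sum^*_h$ denote summation over the tuples in the domain of $\cI$, each weighted by the inverse of the size of its congruence class. Start from $F=0$ and iterate the update that sets $F(g)$, according to the type of $g$, to $\pm1$, to $\sum^*_h[h\text{ is a summand of }g]F(h)$, or to
\[
 \Bigl({\sum_h}^*[h\text{ is the left factor of }g]F(h)\Bigr)
 \Bigl({\sum_h}^*[h\text{ is the right factor of }g]F(h)\Bigr).
\]
The brackets stand for the terms supplied by the induction hypothesis. If $c=1$, then after as many stages as there are tuples, $F$ holds the values of all gates. The required term is $c\cdot\bigl(1-\nz(\sum^*_g[g\text{ is the output}]F(g))\bigr)$.
\end{proof}

We next describe a network $\cN$ by a system $\cE(\cN)$ of equations in \emph{non-Boolean} variables. Each gate $g$ has a variable $y_g$. For a constant, sum or product gate we include the appropriate one of
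\[
 y_g=1,\qquad y_g+1=0,\qquad y_g=\textstyle\sum_hy_h,\qquad y_g=y_hy_{h'}.
\]
If $g$ is the inverse of $h$, we take a further variable $z_g$ and the equations
\[
 z_g=y_gy_h,\qquad z_gy_h=y_h,\qquad z_gy_g=y_g.
\]
Finally we add $y_o=0$ for the output gate $o$.

\begin{lem}\label{lem:eq}
If $\cN$ has output $0$, then $\cE(\cN)$ has a rational solution. Otherwise $\cE(\cN)$ has a degree-$2$ refutation that uses no Boolean axioms.
\end{lem}

\begin{proof}
Let $a_g$ be the value of $g$. The assignment $y_g=a_g$, $z_g=\nz(a_g)$ satisfies all equations except possibly $y_o=0$. This proves the first claim.

For the second claim we derive $y_g=a_g$ by induction. Constants and sums are immediate. For products we use
\[
 y_hy_{h'}-a_ha_{h'}=y_{h'}(y_h-a_h)+a_h(y_{h'}-a_{h'}).
\]
Let $g$ be the inverse of $h$. Multiplying $y_h=a_h$ by $y_g$ and by $z_g$ gives $z_g=a_hy_g$ and $a_hz_g=a_h$. If $a_h\ne0$, we obtain $z_g=1$ and then $y_g=1/a_h$. If $a_h=0$, we obtain $z_g=0$ and then $y_g=z_gy_g=0$. In the end, $y_o=a_o$ contradicts $y_o=0$.
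\end{proof}

\begin{lem}\label{lem:bool}
For every $k\ge2$ there is an $\FOp$-interpretation that maps each network $\cN$ to a system $\cP$ such that $\cN\in\Net$ if, and only if, $\cP\in\PC_k$.
\end{lem}

\begin{proof}
Replace each variable $y$ of $\cE(\cN)$ by a sum $s_y$ of $2k$ fresh Boolean variables, and multilinearise. The resulting system $\cP$ has integer coefficients of bounded size and is $\FOp$-definable in $\cN$. If the output is non-zero, the refutation from Lemma~\ref{lem:eq} becomes a degree-$2$ refutation of $\cP$.

Otherwise let $(a_y)$ be a rational solution of $\cE(\cN)$. Every member of $\cP$ is derivable in degree $2$ from the polynomials $s_y-a_y$. By Lemma~\ref{lem:union}, it suffices to show that a single polynomial $s-a$ of this form has no degree-$k$ refutation. This is the knapsack bound of \cite{IPS}, whose proof we recall.

Let $T$ send each multilinear monomial in the $2k$ variables to the sum of its multiples by one new variable. On homogeneous polynomials of degree $j$ we have $T^TT-TT^T=(2k-2j)I$, so $T$ is injective there for $j<k$. Hence $\deg((s-a)h)=\deg h+1$ for every non-zero $h\in R_{k-1}$. It follows that $(s-a)R_{k-1}$ is closed and does not contain $1$.
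\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:terms}, \ref{lem:unroll} and~\ref{lem:bool}, every sentence of $\FPC(\Zero)$ is equivalent to a sentence $\mathcal Q_{\PC_k}\,\cI$ with an $\FOp$-interpretation $\cI$. Hence $\FPC(\Zero)\le\FOp(\PC_k)\le\FPC(\PC_k)$. By Lemmas~\ref{lem:search}, \ref{lem:unroll} and~\ref{lem:net}, the class $\PC_k$ is definable in $\FPC(\Zero)$. Closure under interpretations gives $\FPC(\PC_k)\le\FPC(\Zero)$.
\end{proof}

\begin{cor}\label{cor:equiv}
For every $k\ge2$, the class $\PC_k$ is complete for $\Pt^{\Zero}$ under polynomial-time many-one reductions. In particular it lies in $\mathrm{BPP}$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\FOp(\PC_k)=\FPC$.
\item $\PC_k$ is decidable in polynomial time.
\item Polynomial identity testing over $\mathbb Z$ is in $\Pt$.
\end{enumerate}
\end{cor}

\begin{proof}
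Completeness is Theorem~\ref{thm:main} applied to word structures, and it shows that (2) and (3) are equivalent. Clearly (1) implies (2). Under (3), the class $\Net$ is $\FPC$-definable by Lemma~\ref{lem:net}. Every sentence of $\FPC(\Zero)$ reduces to $\Net$ by Lemmas~\ref{lem:terms} and~\ref{lem:unroll}, so (1) follows.
\end{proof}

\section{Refutations of CNF-Formulas}\label{sec:cnf}

The systems in Lemma~\ref{lem:bool} use linear equations in an essential way, and clauses cannot state these directly. In this section we represent a number by the size of a set, and an equation by a bijection between two sets. Modulo a large prime $p$, low-degree proofs turn out to see the size of a set only up to multiples of $p$. Sets of bounded size can therefore stand for arbitrary elements of $\F_p$.

\subsection{Bijections Modulo a Prime}

For finite sets $A,B$, the system $\Bij(A,B)$ has variables $q_{\alpha\beta}$ for $\alpha\in A$ and $\beta\in B$. It states that every row sum and every column sum is $1$, and that the product of two distinct variables in the same row or column is $0$. We write $(n)_j=n(n-1)\cdots(n-j+1)$.

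\begin{lem}\label{lem:bij}
Let $d\ge2$ and $N=2d+1$. There is a positive multiple $\Delta_d$ of $N!$, with $\log\Delta_d\le2^{O(d\log d)}$, for which the following holds. If $p$ is a prime not dividing $\Delta_d$, and if $|A|,|B|\ge N$ and $|A|\equiv|B|\equiv N\pmod p$, then $\Bij(A,B)$ has no degree-$d$ refutation over $\F_p$.
\end{lem}

\begin{proof}
For a tuple $\pi$ of pairs from $A\times B$, let $q_\pi$ be the product of the corresponding variables. Define a linear functional $E$ on $R_{2d+1}$ as follows. If the pairs in $\pi$ form a matching with $j$ edges, then $E(q_\pi)=1/(N)_j$. Otherwise $E(q_\pi)=0$.

This functional vanishes on every multiple of an axiom by a monomial, up to total degree $2d+1$. The only non-trivial case is a matching with $j$ edges times the axiom for an unmatched row or column. For a row, the claim is the identity $(|B|-j)/(N)_{j+1}=1/(N)_j$, which holds in $\F_p$. Columns are symmetric.

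Let $\pi,\pi'$ range over tuples of length at most $d$, and let $\rho$ range over tuples of length at most $d+1$. We look for scalars $t(\pi',\rho)$ such that
\begin{equation}\label{eq:proj}
 E(q_\pi q_\rho)=\sum_{\pi'}E(q_\pi q_{\pi'})\,t(\pi',\rho)\qquad\text{for all }\pi,\rho.
\end{equation}
The \emph{pattern} of a list of tuples records their lengths, the equalities among their $A$-entries, and the equalities among their $B$-entries. We require $t(\pi',\rho)$ to depend only on the pattern of $(\pi',\rho)$. After multiplication by $N!$, condition \eqref{eq:proj} becomes a linear system with integer coefficients. It has one unknown for each pattern of $(\pi',\rho)$ and one equation for each pattern of $(\pi,\rho)$. All of these patterns occur, because $|A|,|B|\ge2d+1$.

To compute the coefficients, group the tuples $\pi'$ by the pattern of $(\pi,\pi',\rho)$. This pattern determines $E(q_\pi q_{\pi'})$. The size of the group is $(|A|-a)_{a'}(|B|-b)_{b'}$, where $a,b$ count the distinct entries of $(\pi,\rho)$ on the two sides and $a',b'$ count the new entries of $\pi'$. So, modulo $p$, the linear system is the same as in the case $|A|=|B|=N$.

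In that case, and over $\Q$, the functional $E$ is the expectation for a uniformly random bijection. Orthogonally projecting $q_\rho$ onto the span of the $q_{\pi'}$ gives a rational solution of \eqref{eq:proj}. Averaging over $\mathrm{Sym}(A)\times\mathrm{Sym}(B)$ makes it depend only on patterns. The dimensions and the entries of this linear system are bounded by $2^{O(d\log d)}$. By Cramer's rule, it has a solution with a common denominator $\delta\geq1$ such that $\log\delta\le2^{O(d\log d)}$. Put $\Delta_d=N!\,\delta$. Then \eqref{eq:proj} is solvable over $\F_p$ for all $p,A,B$ as in the statement.

Now let $U=\{f\in R_d: E(fg)=0\text{ for all }g\in R_d\}$. This space contains the axioms and does not contain $1$. By \eqref{eq:proj}, every $f\in U$ satisfies $E(fg)=0$ even for all $g\in R_{d+1}$. Since $E((xf)g)=E(f(xg))$, the space $U$ is closed.
\end{proof}

\subsection{From Equations to Clauses}

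Let $\cE$ be a system of equations in non-Boolean variables in which each side is a sum of products of at most two variables. The empty product is $1$, and summands may be repeated. The systems $\cE(\cN)$ have this form. We construct a 3-CNF $\Phi_N(\cE)$ of size polynomial in $N$ and the size of $\cE$.

First, for each equation, add one fresh \emph{padding variable} to both of its sides. For every variable $y$, take Boolean variables $x_{y,u}$ for $u\in[N]$, and put $s_y=\sum_ux_{y,u}$.

Now consider one equation. Let $I$ be the set of pairs $i=(\tau,\bar u)$, where $\tau=y_1\cdots y_c$ is an occurrence of a summand on the left and $\bar u\in[N]^c$. Put $\ell_i=x_{y_1,u_1}\cdots x_{y_c,u_c}$. Then $\sum_i\ell_i$ is the left-hand side with each $y$ replaced by $s_y$. Define $J$ and $r_j$ in the same way for the right-hand side, and number the elements of $I$ and of $J$ from $1$. With new Boolean variables $b_{ij},e_{ij},e'_{ij}$, form the \emph{local equations}
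\begin{align*}
 e_{i,0}&=0,& e_{ij}&=e_{i,j-1}+b_{ij},& e_{i,|J|}&=\ell_i,\\
 e'_{0,j}&=0,& e'_{ij}&=e'_{i-1,j}+b_{ij},& e'_{|I|,j}&=r_j.
\end{align*}
Each of them has at most three variables. The formula $\Phi_N(\cE)$ contains, for every local equation, one clause for each Boolean assignment to its variables that violates it.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item If $\cE$ has a degree-$2$ refutation over $\Q$ without Boolean axioms, then $\Phi_N(\cE)$ has a degree-$3$ refutation over $\Q$.
\item Let $k\ge5$ and $N=10k+1$, and let $p$ be a prime not dividing $\Delta_{5k}$. If $\cE$ has a solution in $\F_p$, then $\Phi_N(\cE)$ has no degree-$k$ refutation over $\F_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each local equation is a linear combination of its clauses. Adding up local equations gives $\sum_i\ell_i=\sum_{i,j}b_{ij}=\sum_jr_j$. So we can derive $\cE$ with $s_y$ in place of $y$, and then follow the given refutation.

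(2) Since $p>2$, a local equation is violated by the same Boolean assignments over $\F_p$ as over $\Q$. Each clause is therefore derivable from its local equation in degree $5$, by multiplying the equation with the clause polynomial. So it suffices to show that the local equations have no degree-$k$ refutation.

Choose pairwise disjoint sets $A_y$ whose sizes modulo $p$ form a solution of $\cE$. For each equation, define $I^*$ and $J^*$ like $I$ and $J$, but with $A_{y_1}\times\dots\times A_{y_c}$ in place of $[N]^c$. Then $|I^*|\equiv|J^*|\pmod p$. Choose the set of the padding variable so that both sizes are at least $N$ and congruent to $N$. Finally, let $\Omega$ be a superset of all the $A_y$ whose size is also at least $N$ and congruent to $N$.

Let $\cS$ be the variable-disjoint union of $\Bij(\Omega,[N])$, with variables $q_{\alpha u}$, and of one system $\Bij(I^*,J^*)$ for each equation, with variables $w_{\alpha\beta}$. By Lemmas~\ref{lem:bij} and~\ref{lem:union}, the system $\cS$ has no refutation of degree $5k$ over $\F_p$.

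We reduce to $\cS$ by a substitution $\sigma$. Put $\sigma(x_{y,u})=\sum_{\alpha\in A_y}q_{\alpha u}$. For $\alpha=(\tau,\bar\alpha)\in I^*$ and $i=(\tau',\bar u)\in I$, let $\langle\alpha,i\rangle=\prod_tq_{\alpha_tu_t}$ if $\tau=\tau'$, and $\langle\alpha,i\rangle=0$ otherwise. Use the same notation for $J^*$ and $J$. Write $f\approx g$ if $f-g$ is derivable from $\cS$ in degree $10$. The axioms of $\Bij(\Omega,[N])$ give $\sigma(x_{y,u})^2\approx\sigma(x_{y,u})$ and
\begin{align*}
 \textstyle\sum_i\langle\alpha,i\rangle&\approx1,&
 \langle\alpha,i\rangle\langle\alpha,i'\rangle&\approx[i=i']\,\langle\alpha,i\rangle,\\
 \textstyle\sum_\alpha\langle\alpha,i\rangle&\approx\sigma(\ell_i),&
 \langle\alpha,i\rangle\langle\alpha',i\rangle&\approx[\alpha=\alpha']\,\langle\alpha,i\rangle,
\end{align*}
and likewise for $J$. Each of these has a derivation whose degree is at most that of its left-hand side. Now put
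\[
 \sigma(b_{ij})=\sum_{\alpha\in I^*,\,\beta\in J^*}\langle\alpha,i\rangle\,w_{\alpha\beta}\,\langle\beta,j\rangle ,
\]
and let $\sigma(e_{ij})$ and $\sigma(e'_{ij})$ be the corresponding partial row and column sums of the $\sigma(b_{ij})$. All images have degree at most $5$. We have
\[
 \sum_j\sigma(b_{ij})\approx\sum_{\alpha,\beta}\langle\alpha,i\rangle w_{\alpha\beta}\approx\sum_\alpha\langle\alpha,i\rangle\approx\sigma(\ell_i)
\]
and
\begin{align*}
 \sigma(b_{ij})\sigma(b_{ij'})
 &\approx\sum_{\alpha,\beta,\beta'}\langle\alpha,i\rangle\,w_{\alpha\beta}w_{\alpha\beta'}\,\langle\beta,j\rangle\langle\beta',j'\rangle\\
 &\approx\sum_{\alpha,\beta}\langle\alpha,i\rangle\,w_{\alpha\beta}\,\langle\beta,j\rangle\langle\beta,j'\rangle
 \approx[j=j']\,\sigma(b_{ij}).
\end{align*}
The same calculations apply to columns. The first calculation gives the images of the local equations that do not vanish identically. The second shows that $\sigma(b_{ij})$ and all partial sums satisfy the Boolean axioms. By the substitution principle, a degree-$k$ refutation of the local equations would give a degree-$5k$ refutation of $\cS$.
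\end{proof}

\subsection{Completeness and Bit-Complexity}

We reduce refutations modulo primes. If $p$ divides no denominator of a coefficient or scalar in a refutation of a CNF over $\Q$, then reducing all lines modulo $p$ gives a refutation over $\F_p$. Neither the degree nor the number of monomials increases.

\begin{thm}\label{thm:cnf}
For every $k\ge3$, deciding whether a 3-CNF has a degree-$k$ refutation over $\Q$ is complete for $\Pt^{\Zero}$ under polynomial-time many-one reductions.
\end{thm}

\begin{proof}
Membership follows from Corollary~\ref{cor:equiv}. By Lemmas~\ref{lem:terms} and~\ref{lem:unroll}, the class $\Net$ is hard for $\Pt^{\Zero}$. Let $k'=\max(k,5)$ and $N=10k'+1$, and map $\cN$ to $\Phi=\Phi_N(\cE(\cN))$.

If $\cN\in\Net$, then $\Phi$ has a degree-$3$ refutation by Lemmas~\ref{lem:eq} and~\ref{lem:lift}(1). Otherwise $\cE(\cN)$ has a rational solution, and hence a solution in $\F_p$ for all but finitely many primes $p$. A degree-$k'$ refutation over $\Q$ would reduce modulo all but finitely many primes as well. This contradicts Lemma~\ref{lem:lift}(2).
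\end{proof}

We state the next result for the stronger system PCR, which has a twin $\bar x$ for each variable $x$ and the axioms $x+\bar x-1$. As in \cite{Hak}, the \emph{bit-size} of a refutation counts all lines and all scalars of linear combinations, with rationals written as binary fractions.

\begin{thm}\label{thm:bits}
There are 6-CNFs $\Psi_k$ of size $k^{O(1)}$ that have refutations over $\Q$ of degree $6$ with $k^{O(1)}$ monomials, such that for all large $k$, every PCR-refutation of $\Psi_k$ over $\Q$ has bit-size at least $(4/3)^k$.
\end{thm}

\begin{proof}
Let $M$ be the product of the first $k^2$ primes. Let $\cE$ consist of $O(\log M)=k^{O(1)}$ equations that compute $2^M$ by squaring and multiplying, together with the equation stating that the result is $1$. As in Lemma~\ref{lem:eq}, this system has a degree-$2$ refutation over $\Q$. It has a solution modulo every prime divisor of $2^M-1$. By the Bang--Zsigmondy theorem \cite{Zsi}, for every positive integer $m\notin\{1,6\}$ there is a prime modulo which $2$ has order $m$. Applying this to the divisors of $M$ shows that $2^M-1$ has at least $2^{k^2}-2$ distinct prime divisors.

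Let $\Phi=\Phi_{10k+1}(\cE)$. Obtain $\Psi_k$ by replacing each variable $x$ by $x'\oplus x''$ and expanding each clause into clauses of width at most $6$. Substituting $x'+x''-2x'x''$ for $x$ in the degree-$3$ refutation of $\Phi$ gives a degree-$6$ refutation of $\Psi_k$. Since $R_6$ has polynomial dimension, there is one with polynomially many monomials \cite{CEI}.

Suppose that $\Psi_k$ has a PCR-refutation of bit-size $s<(4/3)^k$. At most $s$ primes divide one of its denominators, and at most $2^{O(k\log k)}$ primes divide $\Delta_{5k}$. For large $k$, some prime divisor $p$ of $2^M-1$ does neither. Reducing modulo $p$ gives a refutation over $\F_p$ with at most $s$ monomials.

Independently for each variable $x$ of $\Phi$, choose one of $x',x''$ at random and give it a random Boolean value. This restricts $\Psi_k$ to $\Phi$, up to negating variables. A monomial that involves at least $k$ of the pairs $\{x',x''\}$ survives with probability at most $(3/4)^k$. So some restriction removes all such monomials. After eliminating twins and multilinearising, all restricted lines have degree less than $k$. Thus $\Phi$ has a degree-$k$ refutation over $\F_p$, contrary to Lemma~\ref{lem:lift}(2).
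\end{proof}

\section{Application to the Graph Isomorphism Problem}\label{sec:gi}

Let $G$ and $H$ be simple graphs with non-empty vertex sets $V$ and $W$. We use the system $\ISO(G,H)$ of Berkholz and Grohe \cite{BG}. Its variables form a $V\times W$-matrix $X$. It states that all row and column sums of $X$ are $1$, and that $X_{vw}X_{v'w'}=0$ whenever $\{(v,w),(v',w')\}$ is not a partial isomorphism.

\begin{thm}\label{thm:gi}
Let $k\ge2$. If $G\equiv^{3k-2}H$, then $\ISO(G,H)$ has no degree-$k$ refutation over $\Q$. On the other hand, there are graphs $G\equiv^{3k-3}H$ for which it has one.
\end{thm}

Throughout this section we put $m=k-1$, so that $3k-2=3m+1$. We write $X_{\bar v\bar w}=\prod_iX_{v_iw_i}$. A \emph{pair of shape $(a,b)$} consists of a rational $V^a\times V^b$-matrix $F_G$ and a rational $W^a\times W^b$-matrix $F_H$. Operations on pairs are performed componentwise.

\subsection{Simulation with $3k-2$ Variables}

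Assume $G\equiv^{3m+1}H$. By the \emph{type} of a tuple we mean its type in counting logic with $3m+1$ variables. Call a pair of functions on $V^j$ and $W^j$, with $j\le3m+1$, \emph{invariant} if the value at a tuple depends only on its type, regardless of the graph. Within this bound on the arity, invariant pairs include the indicators of quantifier-free formulas. They are closed under products, under adding, permuting and identifying arguments, and under summing over an argument. The last property holds because the type of a tuple determines how many one-element extensions of each type it has.

Let $\cA$ and $\cC$ be the sets of invariant pairs of shapes $(m,m)$ and $(k,m)$. Since $m+k+m=3m+1$, we have $C^TC'\in\cA$ for all $C,C'\in\cC$. Let $\cB$ be the set of all pairs $B$ of shape $(k,k)$ with $B\cC\subseteq\cC$ and $B^T\cC\subseteq\cC$. By the closure properties, $\cB$ contains the following pairs.
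\begin{enumerate}
\item[(a)] $A\otimes I$ for $A\in\cA$. Indeed, the sum $\sum_{\bar t}A(\bar u,\bar t)\,C(\bar tu,\bar v)$ involves $3m+1$ arguments.
\item[(b)] The diagonal indicator matrix of each atomic type of $k$-tuples.
\item[(c)] For surjections $\sigma,\sigma'\colon[k]\to[j]$, the $0/1$-matrix with ones at the positions $(\bar a\circ\sigma,\bar a\circ\sigma')$, where $\bar a$ ranges over all $j$-tuples.
\item[(d)] The $0/1$-matrix with ones where both indices are constant tuples.
\end{enumerate}

An \emph{intertwiner} is a $V^k\times W^k$-matrix $Z$ with $B_GZ=ZB_H$ for all $B\in\cB$. For (c), this equation says that $Z(\bar a\circ\sigma,\bar b\circ\sigma)=Z(\bar a\circ\sigma',\bar b\circ\sigma')$. Thus $Z(\bar v,\bar w)$ depends only on the set of pairs $(v_i,w_i)$, and we can define $\varphi_Z(X_{\bar v\bar w})=Z(\bar v,\bar w)$. By (d), all row and column sums of the matrix $(\varphi_Z(X_{vw}))$ are equal. Let $\varphi_Z(1)$ be their common value. This defines a linear functional $\varphi_Z$ on $R_k$. It vanishes on the linear axioms by construction, and on the quadratic axioms by (b).

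\begin{lem}\label{lem:extend}
Let $Y$ be a $V^m\times W^m$-matrix with $A_GY=YA_H$ for all $A\in\cA$. Then there is an intertwiner $Z$ with $\varphi_Z(X_{\bar v\bar w})=Y(\bar v,\bar w)$ for all $m$-tuples $\bar v,\bar w$.
\end{lem}

\begin{proof}
Let $S$ be the span of the vectors $C_H\xi$, where $C\in\cC$ and $\xi\in\Q^{W^m}$. Define $Z$ by $Z(C_H\xi)=C_GY\xi$ on $S$, and by $Z=0$ on $S^\perp$. To see that this is well defined, suppose $\sum_iC_{i,H}\xi_i=0$, and let $\eta=\sum_iC_{i,G}Y\xi_i$. As $C_j^TC_i\in\cA$, we have
\[
 C_{j,G}^T\,\eta=Y\,C_{j,H}^T\sum_iC_{i,H}\xi_i=0\qquad\text{for every }j.
\]
Hence $\eta^T\eta=0$, and so $\eta=0$.

For $B\in\cB$, both $B_H$ and $B_H^T$ preserve $S$, so $B_H$ also preserves $S^\perp$. Since $BC\in\cC$, the equation $B_GZ=ZB_H$ holds on $S$. It holds trivially on $S^\perp$. Finally, let $J\in\cC$ be the matrix of the map that repeats the last entry of an $m$-tuple. Then $J_G^TZJ_H=J_G^TJ_GY=Y$, as required.
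\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gi}, first claim]
Let $U\subseteq R_k$ be the intersection of the kernels of all the $\varphi_Z$. It contains the axioms. We show that it is closed and does not contain $1$.

Fix an intertwiner $Z$ and a variable $X_{vw}$, and put $\psi(g)=\varphi_Z(X_{vw}g)$ for $g\in R_m$. By (a), the matrix $Y(\bar v,\bar w)=Z(\bar vv,\bar ww)$ satisfies the hypothesis of Lemma~\ref{lem:extend}. So there is an intertwiner $Z'$ such that $\varphi_{Z'}$ and $\psi$ agree on all non-constant monomials in $R_m$. They also agree on $1$, because
\[
 \varphi_{Z'}(1)=\sum_{w'}\varphi_{Z'}(X_{vw'})=\sum_{w'}\varphi_Z(X_{vw}X_{vw'})=\varphi_Z(X_{vw}).
\]
For $f\in U\cap R_m$ we obtain $\varphi_Z(X_{vw}f)=\varphi_{Z'}(f)=0$. Thus $U$ is closed.

Let $n_\theta$ be the number of $m$-tuples of type $\theta$, which is the same in both graphs. Put $Y(\bar v,\bar w)=1/n_\theta$ if both tuples have type $\theta$, and $Y(\bar v,\bar w)=0$ if their types differ. Let $A\in\cA$, and let $c_{\theta\theta'}$ be the sum of its entries in rows of type $\theta$ and columns of type $\theta'$. This sum is the same in both graphs. By invariance, all rows of this block have the same sum, and so have all columns. At a position of types $(\theta,\theta')$, both $A_GY$ and $YA_H$ therefore have the entry $c_{\theta\theta'}/(n_\theta n_{\theta'})$. Lemma~\ref{lem:extend} now gives an intertwiner $Z$ with
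\[
 \varphi_Z(1)=\sum_wY(v\cdots v,\,w\cdots w)=1 .
\]
Hence $1\notin U$.
\end{proof}

\subsection{Counting Cliques in Degree $k$}

We write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$.

\begin{lem}\label{lem:clique}
The constant $\hom(K_{3k-2},G)-\hom(K_{3k-2},H)$ is derivable from $\ISO(G,H)$ in degree $k$.
\end{lem}

\begin{proof}
Call a pair $F$ of shape $(a,b)$, with $a,b\le k$, \emph{derivable} if all entries of $F_GX^{\otimes b}-X^{\otimes a}F_H$ are derivable in degree $k$. Products of derivable pairs are derivable, by taking linear combinations. If $F$ is derivable and $a,b\le m$, then so is $F\otimes I$, by one multiplication with a variable. Permutations of coordinates are trivially derivable. So we may \emph{pad} a derivable pair with identity factors in any positions, as long as its shape stays within $(k,k)$.

The axioms show directly that the following pairs and their transposes are derivable:
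\begin{itemize}
\item the all-ones vector $\one$, of shape $(1,0)$;
\item the matrix $\Lambda(uu',v)=[u=u'=v]$, of shape $(2,1)$;
\item the diagonal matrix of the edge relation, of shape $(2,2)$.
\end{itemize}
By padding and multiplying, we can derive every diagonal matrix on at most $k$ coordinates that tests a given set of adjacencies. In particular, we can derive the diagonal indicator $D_j$ of $j$-cliques for $j\le k$.

Let $N_{a,b}(\bar u,\bar v)$ be $1$ if every $u_i$ is adjacent to every $v_j$, and $0$ otherwise. We claim that $N_{a,b}$ is derivable for $a\le m$ and $b\le k$. The pair $N_{a,0}$ is a product of padded copies of $\one$. For $b\le m$ we have
\[
 N_{a,b+1}=(I^{\otimes a}\otimes\one^T)\;D\;(N_{a,b}\otimes I),
\]
where the diagonal matrix $D$ tests that the last of $a+1$ coordinates is adjacent to the others. This proves the claim. The transposed argument derives $N_{k,m}$. Hence
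\[
 F=D_m\,N_{m,k}\,D_k\,N_{k,m}\,D_m\,N_{m,m}
\]
is derivable. Its trace in each graph is the number of homomorphisms from $K_{m+k+m}=K_{3k-2}$.

It remains to take the trace. The pair $\Gamma=\Lambda\one$, of shape $(2,0)$, and its transpose are derivable. If $F'$ is derivable of shape $(j,j)$ with $1\le j\le m$, then so is its partial trace
\[
 (I^{\otimes(j-1)}\otimes\Gamma^T)\,(F'\otimes I)\,(I^{\otimes(j-1)}\otimes\Gamma),
\]
which has shape $(j-1,j-1)$. After $m$ such steps we have derived $\tr F_G-\tr F_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gi}, second claim]
Neuen \cite{Neu} proved that for every $t\ge1$ and every graph $F$ of treewidth greater than $t$, there are graphs $G,H$ with $\hom(F,G)\ne\hom(F,H)$ that have equal homomorphism counts from all graphs of treewidth at most $t$. By Dvo\v{r}\'ak's theorem \cite{Dvo}, the latter property is equivalent to $G\equiv^{t+1}H$. Take $F=K_{3k-2}$ and $t=3k-4$, and apply Lemma~\ref{lem:clique}.
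\end{proof}

\section{Discussion: Large Coefficients and Derandomisation}

Theorem~\ref{thm:main} identifies what unrestricted coefficients add to $\FPC$: the ability to test a succinctly given integer for zero. Whether this is a real gain cannot be settled without progress in complexity theory. If $\FOp(\PC_k)\ne\FPC$, then $\Zero$ lies in $\mathrm{coRP}\setminus\Pt$, and so $\Pt\ne\mathrm{NP}$. If the two logics are equal, then by Kabanets and Impagliazzo \cite{KI} either $\mathrm{NEXP}\not\subseteq\Pt/\mathrm{poly}$ or the permanent has no arithmetic circuits of polynomial size. Equality does hold if some problem in $\mathrm{E}$ requires circuits of size $2^{\Omega(n)}$, since then $\Pt=\mathrm{BPP}$ \cite{IW}. In that case, by Theorem~\ref{thm:bits}, the existence of a low-degree refutation of a CNF can be decided in polynomial time even though no refutation can be written down in polynomial time.

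We leave two questions open. Our bit-size lower bound reduces proofs modulo a prime, so it says nothing about sums-of-squares proofs, for which Hakoniemi's question on CNFs is not answered here. Also, our logical characterisation relies on orthogonal projections, and it does not carry over to finite fields.

\end{document}
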